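\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The causal ladder of stationary-complete spacetimes]{The causal ladder of
stationary-complete spacetimes and a distance whose balls are diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the description, due to Herrera and Javaloyes, of the
causal ladder of a stationary-complete spacetime in terms of its pre-Randers
metric. The Killing flow defines a pseudo-distance on the spacetime whose open
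balls are chronological diamonds. Strong causality then follows from the
connectedness of these balls, and global hyperbolicity from the pigeonhole
principle. No standard splitting, time function or limit curve is needed. We
also supply a necessary hypothesis that is missing from the original
characterization of causal simplicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to prove, directly from the definitions, the
description of the causal ladder obtained by Herrera and Javaloyes in
\cite[\S3.2]{HJ}, whose main statement is \cite[Theorem 3.13]{HJ}. The
spacetimes in question, called SOM-spacetimes there, are products $\R\times S$
on which $\partial_t$ is a timelike Killing field, with slices that need not be
spacelike. Their cones are encoded by a pre-Randers metric $F$ on $S$, the sum
of a Riemannian norm and an arbitrary one-form. Lengths for $F$ may be negative,
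and so may the associated pre-distance $d$. Its symmetrization $d_s$ governs most
of the ladder: the spacetime is chronological when $d_s\geq0$, distinguishing when
$d_s$ is a distance, and globally hyperbolic when this distance also has
precompact balls. Causal simplicity corresponds to the existence of minimizing
curves.

The proof in \cite{HJ} reduces global hyperbolicity to the case of spacelike
slices, settled by Caponio, Javaloyes and S\'anchez \cite{CJS11}. The reduction
uses the splitting theorem of \cite{JS08}, which in turn rests on the existence
of smooth temporal functions \cite{BS05}. Other treatments of these spacetimes
are due to Harris \cite{Harris15} and Minguzzi \cite{MinSync}.

Our key tool is a pseudo-distance on the spacetime itself. If $p+r$ denotes the
image of $p$ under the Killing flow at time $r$, it is given by
\[
\rho(p,q)=\inf\{r:\ p-r\ll q\ll p+r\}.
\]
Its balls are causally convex, and a one-line formula expresses it in terms of
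$d_s$. The two implications that carry the difficulty then take a paragraph each.
If $\rho$ is a distance, its balls shrink to points because they are connected,
and this is strong causality (Lemma~\ref{lem:small}). If a compact ball is
covered by $N$ small ones, any two causally related points in it are linked by
$N$ local steps, and this makes the causal relation closed
(Lemma~\ref{lem:closed}). The only Lorentzian result that we import is the
closedness of the causal relation inside a convex normal neighborhood.

One statement requires a correction. Part (CS) of \cite[Theorem 3.13]{HJ} is
printed with no causality assumption, and in that form it is false
(Remark~\ref{rem:examples}). We prove it for all causal spacetimes and determine
what remains true for the others. Part (GH) is proved exactly as stated.

In \S\ref{s:prelim} we collect the properties of $d$ that we need. In
\S\ref{s:som} we relate $d$ to causality, study $\rho$ (\S\ref{s:rho}) and climb
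the ladder (\S\ref{s:ladder}), ending with Theorem~\ref{thm:main}. The Appendix
compares the argument with earlier ones and records the origin of its ingredients.

\section{Preliminaries on pre-Randers metrics}\label{s:prelim}

Throughout, $S$ is a connected manifold of positive dimension and all curves are
piecewise smooth.

\begin{defi}
A \emph{pre-Randers metric} on $S$ is a function
$F(v)=\sqrt{h(v,v)}+\theta(v)$ on $TS$, where $h$ is a Riemannian metric and
$\theta$ is any one-form. The \emph{length} of a curve $c$ is
$\ell(c)=\int F(\dot c)$, and we set
\[
d(x,y)=\inf\{\ell(c): c\text{ goes from $x$ to $y$}\},\qquad
d_s(x,y)=\tfrac12\big(d(x,y)+d(y,x)\big).
\]
We call $(S,F)$ \emph{convex} if this infimum is attained for all $x,y\in S$.
\end{defi}

The balls $B^+(x,r)$, $B^-(x,r)$ and $B_s(x,r)$ are the sets where $d(x,\cdot)$,
$d(\cdot,x)$ and $d_s(x,\cdot)$, respectively, are less than $r$. A bar denotes
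closure, and \emph{precompact} means having compact closure.

\begin{prop}\label{prop:d}
If some loop has negative length, then $d\equiv-\infty$. Otherwise $d$ is finite
and continuous, vanishes on the diagonal and satisfies the triangle inequality,
and $d_s\geq0$.
\end{prop}

\begin{proof}
A curve from $x$ to $y$ can make a detour to a given loop and run through it any
number of times. This proves the first claim. Suppose now that no loop has
negative length. Then $d(x,x)=0$, and $\ell(c)+\ell(c')\geq0$ whenever $c$ goes
from $x$ to $y$ and $c'$ goes back. Hence $d$ is finite and $d_s\geq0$.
Concatenation gives the triangle inequality. Straight segments in a chart show
that $d(x,x')$ and $d(x',x)$ are at most $C|x-x'|$ for $x'$ near $x$. By the
triangle inequality, $|d(x,y)-d(x',y')|\leq C'(|x-x'|+|y-y'|)$ for $(x',y')$ near
$(x,y)$.
\end{proof}

\section{SOM-spacetimes and their causality}\label{s:som}

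An \emph{SOM-spacetime} is a product $M=\R\times S$, time-oriented by
$\partial_t$, with a Lorentz metric
\[
g=-\beta\,dt\otimes dt+dt\otimes\omega+\omega\otimes dt+g_0,
\]
where $\beta>0$, $\omega$ and $g_0$ are a function, a one-form and a symmetric
tensor on $S$. Put $\theta=\omega/\beta$ and $h=g_0/\beta+\theta\otimes\theta$, so
that $g=\beta\,(-(dt-\theta)^2+h)$. The signature of $g$ forces $h$ to be
Riemannian, and the pre-Randers metric $F=\sqrt h+\theta$ is the \emph{Fermat
metric} of $M$. A nonzero vector $(\tau,v)$ is future-directed causal if and only
if $\tau\geq F(v)$, and future-directed timelike if and only if $\tau>F(v)$.
From now on causal curves are future-directed, and we write
\[
p=(s,x),\qquad q=(t,y),\qquad p+r=(s+r,x).
\]

The symbols $\ll$, $\leq$, $I^\pm$, $J^\pm$ have their usual meaning, and
$J=\{(p,q):p\leq q\}$. A set is \emph{causally convex} if it contains $z$ whenever
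it contains points $a,b$ with $a\leq z\leq b$. We use the following standard
definitions (see \cite{MS08}). A spacetime is
\begin{itemize}
\item \emph{totally vicious} if $p\ll p$ for all $p$, \emph{chronological} if
$p\ll p$ for no $p$, and \emph{causal} if $\leq$ is antisymmetric;
\item \emph{future} (\emph{past}) \emph{distinguishing} if $p\mapsto I^+(p)$
(resp.\ $p\mapsto I^-(p)$) is injective;
\item \emph{strongly causal} if each point has arbitrarily small causally convex
open neighborhoods;
\item \emph{causally continuous} if it is future and past distinguishing and
\emph{reflecting}, that is,
$I^+(q)\subset I^+(p)\Leftrightarrow I^-(p)\subset I^-(q)$;
\item \emph{causally simple} if it is causal and all the sets $J^\pm(p)$ are
closed;
\item \emph{globally hyperbolic} if it is causal and all the diamonds
$J^+(p)\cap J^-(q)$ are compact.
\end{itemize}
Our one external input is local and holds in every spacetime.

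\begin{fact}[{\cite[Proposition 5.7 and Lemma 14.2]{ON83}}]\label{fact}
Every point has an open neighborhood $W$, namely any convex normal one, such that
the pairs $(a,b)$ for which $a=b$ or some causal curve in $W$ goes from $a$ to $b$
form a closed subset of $W\times W$.
\end{fact}

\begin{prop}\label{prop:dict}
In an SOM-spacetime:
\begin{enumerate}[(i)]
\item $p\ll q$ if and only if $d(x,y)<t-s$;
\item $p\leq q$ if and only if some curve $c$ from $x$ to $y$ has
$\ell(c)\leq t-s$.
\end{enumerate}
\end{prop}

\begin{proof}
Integrating $\tau\geq F(v)$ along a causal curve from $p$ to $q$ shows that its
projection has length at most $t-s$, with strict inequality if the curve is
timelike. If $p=q$, the constant curve serves in (ii).

Conversely, let $c:[0,1]\to S$ go from $x$ to $y$, and consider its lifts
$u\mapsto(s+\int_0^u\tau,\,c(u))$. If $\ell(c)<t-s$, there is a piecewise smooth
$\tau>F(\dot c)$ with $\int_0^1\tau=t-s$, and the lift is a timelike curve from $p$
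to $q$. If $\ell(c)=t-s$, the choice $\tau=F(\dot c)$ gives a lift from $p$ to $q$
with lightlike or zero velocity. The zeros of $\dot c$ do no harm. Indeed, cut the
lift into arcs lying in sets $W$ as in Fact~\ref{fact}. Increasing $\tau$ slightly
approximates each arc by timelike curves in $W$, so its endpoints are causally
related. Hence $p\leq q$.
\end{proof}

\subsection{A pseudo-distance whose balls are diamonds}\label{s:rho}

In this subsection we assume that $d$ is finite. Define
\[
\delta(p,q)=d(x,y)-(t-s),\qquad \rho(p,q)=\max\{\delta(p,q),\delta(q,p)\}.
\]
Like $d$, the function $\delta$ is continuous, vanishes on the diagonal and
satisfies the triangle inequality. Moreover
$\delta(p-r,q)=\delta(p,q+r)=\delta(p,q)-r$, and Proposition~\ref{prop:dict} gives
\begin{equation}\label{eq:delta}
p\ll q\iff\delta(p,q)<0,\qquad\qquad p\leq q\ \Longrightarrow\ \delta(p,q)\leq0.
\end{equation}
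The maximum of two numbers is their mean plus half the distance between them, so
\begin{equation}\label{eq:rho}
\rho(p,q)=d_s(x,y)+|t-s-A(x,y)|,\qquad A(x,y)=\tfrac12\big(d(x,y)-d(y,x)\big).
\end{equation}
Thus $\rho$ is a continuous pseudo-distance on $M$. Its closed balls are denoted by
$D(p,r)=\{q:\rho(p,q)\leq r\}$. By \eqref{eq:delta}, its open ball of center $p$
and radius $r$ is $I^+(p-r)\cap I^-(p+r)$.

\begin{lemma}\label{lem:rho}
\leavevmode
\begin{enumerate}[(i)]
\item $\rho$ is a distance if and only if $d_s$ is a distance.
\item All the balls $D(p,r)$ are compact if and only if all the balls $B_s(x,r)$
are precompact.
\item The open and the closed balls of $\rho$ are causally convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off from \eqref{eq:rho}. For (ii), the homeomorphism
$(t,y)\mapsto(t-s-A(x,y),y)$ of $M$ takes $D(p,r)$ to the closed set
$\{(u,y):|u|+d_s(x,y)\leq r\}$, which is compact exactly when
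$\{y:d_s(x,y)\leq r\}$ is. For (iii), if $a\leq z\leq b$, then \eqref{eq:delta} and
the triangle inequality give $\delta(p,z)\leq\delta(p,a)$ and
$\delta(z,p)\leq\delta(b,p)$. Hence $\rho(p,z)\leq\max\{\rho(p,a),\rho(p,b)\}$.
\end{proof}

The next two lemmas are the core of the proof.

\begin{lemma}\label{lem:small}
If $\rho$ is a distance, every neighborhood of $p$ contains a ball $D(p,r)$ with
$r>0$.
\end{lemma}

\begin{proof}
It suffices to treat a precompact open neighborhood $V$. On the compact set
$\partial V$, the continuous function $\rho(p,\cdot)$ is positive, hence larger
than some $R>0$. Let $\rho(p,q)<R$, so that $p-R\ll q$. Go from $p$ down the
Killing orbit to $p-R$, and then along a timelike curve to $q$. The first leg lies
in $D(p,R)$ because $\rho(p,p-u)=|u|$, and the second does by causal convexity.
This path never meets $\partial V$, so $q\in V$. Thus any $r\in(0,R)$ works.
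\end{proof}

\begin{lemma}\label{lem:closed}
If $\rho$ is a distance and its closed balls are compact, then
$J\cap(D\times D)$ is compact for every closed ball $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, we can cover $D$ by the interiors of closed balls
$D_1,\dots,D_N$, each contained in a set $W$ as in Fact~\ref{fact}. A causal curve
with endpoints in $D_i$ stays in $D_i$, so Fact~\ref{fact} shows that
$L_i=J\cap(D_i\times D_i)$ is compact. Put $L=L_1\cup\dots\cup L_N$.

Let $a\leq b$ be points of $D$. A causal curve from $a$ to $b$ stays in $D$, so it
splits into finitely many arcs, each inside some $D_i$. This gives a chain
$a=z_0,\dots,z_m=b$ whose steps $(z_{k-1},z_k)$ belong to $L$. If two steps
$(z_{j-1},z_j)$ and $(z_{k-1},z_k)$ with $j<k$ belong to the same $L_i$, then so
does $(z_{j-1},z_k)$, and the chain can be shortened. A shortest chain therefore
has at most $N$ steps, and by repeating $b$ we get one with exactly $N$.
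Conversely, the ends of any chain are causally related. So $J\cap(D\times D)$ is
the image of the compact set
\[
\{(z_0,\dots,z_N):\ z_0,z_N\in D,\ \ (z_{k-1},z_k)\in L\ \text{ for }1\leq k\leq N\}
\]
under the projection to $(z_0,z_N)$.
\end{proof}

\subsection{The causal ladder}\label{s:ladder}

Let $M$ now be any SOM-spacetime. We begin with the lowest steps.

\begin{prop}\label{prop:low}
\leavevmode
\begin{enumerate}[(i)]
\item If some loop in $S$ has negative length, then $d\equiv-\infty$ and $M$ is
totally vicious. Otherwise $d(x,x)=0$ for all $x$, $d_s\geq0$ and $M$ is
chronological.
\item $M$ is causal if and only if every non-constant loop in $S$ has positive
length.
\end{enumerate}
\end{prop}

\begin{proof}
Since $p\ll p$ means $d(x,x)<0$, part (i) follows from Proposition~\ref{prop:d}.
For (ii) we use Proposition~\ref{prop:dict}(ii). If $p\leq q\leq p$ with $p\neq q$,
there are curves from $x$ to $y$ and back of lengths at most $t-s$ and $s-t$. They
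form a loop of non-positive length, which is not constant, since otherwise $x=y$
and $s=t$. Conversely, split a non-constant loop of non-positive length at two
points $x\neq y$, and let $c$ be the part from $x$ to $y$. Then
$(0,x)\leq(\ell(c),y)\leq(0,x)$.
\end{proof}

The intermediate steps collapse into a single one.

\begin{prop}\label{prop:mid}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $d_s$ is a distance;
\item $M$ is future distinguishing;
\item $M$ is past distinguishing;
\item $M$ is strongly causal;
\item $M$ is causally continuous.
\end{enumerate}
\end{prop}

\begin{proof}
If $d\equiv-\infty$, then $p\ll q$ for all $p,q$, and all five conditions fail.
So let $d$ be finite. By Lemma~\ref{lem:rho}, (i) says that $\rho$ is a distance.
We claim that
\[
I^+(q)\subset I^+(p)\iff\delta(p,q)\leq0\iff I^-(p)\subset I^-(q).
\]
The middle condition gives both inclusions by \eqref{eq:delta} and the triangle
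inequality. Conversely, applying the first inclusion to $q+\varepsilon$, or the
second to $p-\varepsilon$, gives $\delta(p,q)<\varepsilon$ for all $\varepsilon>0$.
Thus $M$ is reflecting, and each of the equalities $I^+(p)=I^+(q)$ and
$I^-(p)=I^-(q)$ means $\rho(p,q)=0$. So (i), (ii), (iii) and (v) are equivalent.

If (i) holds, the open balls of $\rho$ are causally convex and arbitrarily small
by Lemmas~\ref{lem:rho} and~\ref{lem:small}, which is (iv). Finally, assume (iv)
and let $\rho(p,q)=0$. Then $p-\varepsilon\ll q\ll p+\varepsilon$ for all
$\varepsilon>0$. Hence $q$ lies in every causally convex neighborhood of $p$, and
$q=p$.
\end{proof}

Stable causality lies between (iv) and (v) in every spacetime \cite{MS08}, so it
may be added to the list; we shall not use this. We come to the main theorem.

\begin{thm}\label{thm:main}
Let $M$ be an SOM-spacetime with Fermat metric $F$.

\smallskip\noindent{\rm(CS)} Consider the conditions:
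\begin{enumerate}[(i)]
\item $M$ is causally simple;
\item $J^+(p)$ is closed for every $p$;
\item $J^-(p)$ is closed for every $p$;
\item $(S,F)$ is convex.
\end{enumerate}
If $M$ is causal, all four are equivalent. If $M$ is chronological but not causal,
{\rm(i)} fails and the other three are equivalent. If $M$ is not chronological,
{\rm(ii)} and {\rm(iii)} hold while {\rm(i)} and {\rm(iv)} fail.

\smallskip\noindent{\rm(GH)} The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $M$ is globally hyperbolic;
\item $d_s$ is a distance and all the balls $B_s(x,r)$ are precompact;
\item $d_s$ is a distance, and
\begin{enumerate}[(a)]
\item $\overline B{}^-(x_0,r_0)\cap\overline B{}^+(x_1,r_1)$ is compact for all
$x_0,x_1\in S$ and $r_0,r_1\in\R$,
\item $d_s(x_0,y_n)\to\infty$ whenever $d(x_0,y_n)\to-\infty$ or
$d(y_n,x_0)\to-\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

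\begin{proof}
(CS). If $M$ is not chronological, then $d\equiv-\infty$. No curve attains this
infimum and $J^\pm(p)=M$, which settles this case. Let $M$ be chronological. By
Proposition~\ref{prop:dict}(ii), convexity is equivalent to
\begin{equation}\label{eq:star}
J=\{(p,q):\delta(p,q)\leq0\}.
\end{equation}
As $\delta$ is continuous, \eqref{eq:star} implies (ii) and (iii). Conversely, if
$\delta(p,q)\leq0$, then $q+\varepsilon\in J^+(p)$ and $p-\varepsilon\in J^-(q)$
for all $\varepsilon>0$. So either (ii) or (iii) gives $p\leq q$, and
\eqref{eq:star} holds. By definition, (i) is causality together with (ii) and
(iii).

\smallskip
(GH). Each of the three conditions implies that $d$ is finite.

(i)$\Rightarrow$(ii). If $\delta(p,q)\leq0$, the compact set
$J^+(p)\cap J^-(q+1)$ contains $q+\varepsilon$ for $0<\varepsilon<1$, and hence it
contains $q$. So \eqref{eq:star} holds. Consequently $\rho(p,q)=0$ means
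$p\leq q\leq p$, that is, $p=q$. Also $D(p,r)=J^+(p-r)\cap J^-(p+r)$ is compact.
Now apply Lemma~\ref{lem:rho}.

(ii)$\Rightarrow$(i). By Lemma~\ref{lem:rho}, $\rho$ is a distance with compact
closed balls. The spacetime is causal, because $p\leq q\leq p$ gives
$\rho(p,q)=0$. Given $p$ and $q$, take a closed ball $D$ containing both. The
diamond $J^+(p)\cap J^-(q)$ lies in $D$ by causal convexity, and it is closed in
$D$ by Lemma~\ref{lem:closed}. Hence it is compact.

(ii)$\Rightarrow$(iii). Every $y$ in the closed set in (a) satisfies
\[
2d_s(x_0,y)\leq d(x_0,x_1)+d(x_1,y)+d(y,x_0)\leq d(x_0,x_1)+r_1+r_0,
\]
so this set is compact. As for (b), if $d_s(x_0,y_n)$ does not tend to $\infty$,
a subsequence of $(y_n)$ stays in a compact set, on which $d(x_0,\cdot)$ and
$d(\cdot,x_0)$ are bounded.

(iii)$\Rightarrow$(ii). By (b), the functions $d(x,\cdot)$ and $d(\cdot,x)$ have a
lower bound $-C$ on $B_s(x,r)$. Their sum is less than $2r$ there, so
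$B_s(x,r)\subset B^-(x,2r+C)\cap B^+(x,2r+C)$, which is precompact by (a).
\end{proof}

\begin{rem}\label{rem:examples}
(1) The case distinction in (CS) cannot be avoided. Take $S=\R/\mathbb Z$ and
$g=-(dt-\lambda\,dx)^2+dx^2$, so that $F=|dx|+\lambda\,dx$. For $\lambda=1$ we have
$F\geq0$, and any two points are joined by a curve of zero length running in the
negative direction. Then (ii)--(iv) hold, but $M$ is not causal and (i) fails.
(This chronological, non-causal cylinder is well known; see \cite[\S2]{JS08} and
\cite[Remark 2]{MinSync}.) For $\lambda=2$ there is a loop of negative length, so
(ii) and (iii) hold and (iv) fails. Thus dropping causality from the definition of
causal simplicity would not rescue the unrestricted equivalence.

(2) The theorem does not depend on the variant of the definitions that we chose.
By \eqref{eq:star}, a causally simple $M$ has $\rho$ a distance, and so does a
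globally hyperbolic one. Both are then strongly causal and distinguishing by
Proposition~\ref{prop:mid}, as the classical definitions require. The proof of
(GH) is also unchanged if the closures in (a) are replaced by the balls defined
with non-strict inequalities.
\end{rem}

\appendix
\section{Comparison with other approaches}

\subsection{Earlier proofs}
In \cite{HJ}, the equivalence of (i) and (ii) in (GH) passes from distinction to
causal continuity, to stable causality, to a smooth temporal function
\cite{BS05}, and to a spacelike slice \cite{JS08}. It then uses the invariance of
$d_s$ under a change of slice and the theorem for Randers metrics
\cite[Theorem 4.3]{CJS11}. None of these steps is needed above. In exchange, our
argument does not produce the spacelike slice, which some of the applications in
\cite{HJ} use.

One can shorten that route by quoting two general theorems instead. The first says
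that causal continuity implies strong causality, and is usually proved through
time functions. The second says that a strongly causal spacetime with precompact
diamonds is globally hyperbolic, and is usually proved with limit curves; see
\cite[Lemma 4.29]{BEE96}, and \cite[Corollary 3.3]{Min09} and \cite{BM26} for
refinements. These two theorems then contain all the difficulty.
Lemmas~\ref{lem:small} and~\ref{lem:closed} replace them, proofs included.

Harris \cite[Theorem 2.18]{Harris15} classifies the same spacetimes by the weight
of a cocycle on the loops of $S$; the Appendix of \cite{HJ} translates between the
two languages. Minguzzi \cite[Theorem 2]{MinSync} identifies $\{\delta\leq0\}$ with
the smallest closed transitive relation containing $J$. He characterizes global
hyperbolicity by its antisymmetry together with the compactness of the closed
balls of $d_s$. We have compared our work only with the statement of that theorem,
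not with its proof, and we claim no priority over it for any individual step.

\subsection{Origin of the ingredients}
Propositions~\ref{prop:d}, \ref{prop:dict} and~\ref{prop:low}, as well as the
argument for (CS), follow \cite{HJ} and \cite{CJS11}. The function $\delta$ is the
Fermat arrival time, and $-\delta$ plays the role of the interval in
\cite[Theorem 2.8]{Harris15}. The chain of equivalences in the proof of
Proposition~\ref{prop:mid} is \cite[Lemma 3.10]{HJ}; for reflectivity see also
\cite{CJ88} and \cite[Proposition 3.1]{JS08}. That the diamonds
$I^+(p-r)\cap I^-(p+r)$ project onto the balls of $d_s$ is observed in the Appendix
of \cite{HJ}. Covering a compact set by finitely many causally convex neighborhoods
is a classical device (see \cite[Chapter 14]{ON83}), and metric characterizations
of global hyperbolicity are known for the null distance \cite{BGH24}. What this
note adds is the use of $\rho$ to organize the whole ladder, and the resulting
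short proofs of Lemmas~\ref{lem:small} and~\ref{lem:closed}.

\begin{thebibliography}{99}

\bibitem{BEE96} J. K. Beem, P. E. Ehrlich and K. L. Easley,
\emph{Global Lorentzian geometry}, 2nd ed., Marcel Dekker, New York, 1996.

\bibitem{BS05} A. N. Bernal and M. S\'anchez,
\emph{Smoothness of time functions and the metric splitting of globally hyperbolic
spacetimes}, Commun. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem{BGH24} A. Burtscher and L. Garc\'ia-Heveling,
\emph{Global hyperbolicity through the eyes of the null distance},
Commun. Math. Phys. \textbf{405} (2024), 90.

\bibitem{BM26} A. Bykov and E. Minguzzi,
\emph{Global hyperbolicity and manifold topology from the Lorentzian distance},
Lett. Math. Phys. \textbf{116} (2026), 62; arXiv:2503.04382.

\bibitem{CJS11} E. Caponio, M. A. Javaloyes and M. S\'anchez,
\emph{On the interplay between Lorentzian causality and Finsler metrics of Randers
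type}, Rev. Mat. Iberoam. \textbf{27} (2011), 919--952; arXiv:0903.3501.

\bibitem{CJ88} C. J. S. Clarke and P. S. Joshi,
\emph{On reflecting spacetimes}, Class. Quantum Grav. \textbf{5} (1988), 19--25.

\bibitem{Harris15} S. G. Harris,
\emph{Static- and stationary-complete spacetimes: algebraic and causal structures},
Class. Quantum Grav. \textbf{32} (2015), 135026; arXiv:1412.7742.

\bibitem{HJ} J. Herrera and M. A. Javaloyes,
\emph{Stationary-complete spacetimes with non-standard splittings and pre-Randers
metrics}, arXiv:1804.08592 (2018). Statements and numbering refer to this preprint.

\bibitem{JS08} M. A. Javaloyes and M. S\'anchez,
\emph{A note on the existence of standard splittings for conformally stationary
spacetimes}, Class. Quantum Grav. \textbf{25} (2008), 168001; arXiv:0806.0812.

\bibitem{Min09} E. Minguzzi,
\emph{Characterization of some causality conditions through the continuity of the
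Lorentzian distance}, J. Geom. Phys. \textbf{59} (2009), 827--833.

\bibitem{MinSync} E. Minguzzi,
\emph{Synchronization of clocks in relativity theory and computer science},
arXiv:1009.3005, revised version.

\bibitem{MS08} E. Minguzzi and M. S\'anchez,
\emph{The causal hierarchy of spacetimes}, in Recent developments in
pseudo-Riemannian geometry, Eur. Math. Soc., Z\"urich, 2008, 299--358;
arXiv:gr-qc/0609119.

\bibitem{ON83} B. O'Neill,
\emph{Semi-Riemannian geometry with applications to relativity},
Academic Press, New York, 1983.

\end{thebibliography}

\end{document}
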